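\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dig}{dig}
\DeclareMathOperator{\osc}{osc}

\title{A Quadratic Local-to-Global Theorem for Spectrally Independent Distributions and a Matching Lower Bound for Glauber Dynamics}
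\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\begin{abstract}
Spectral independence is a bound on pairwise correlations that is required to survive conditioning [Anari, Liu, Oveis Gharan FOCS 20]. It underlies many recent results on sampling, including optimal mixing for the hardcore model [Chen, Liu, Vigoda STOC 21]. For small $\eta$, an $\eta$-spectrally independent distribution on $n$ coordinates has Glauber relaxation time $O(n^{1+\eta})$ [Alev, Lau STOC 20]. The known ways to remove the factor $n^{\eta}$ all use extra structure, which leaves the question of how much of this factor is real.

We answer this question for two-sided spectral independence, a condition implied by a bound of $\eta$ on the total influence. For small $\eta$, the worst-case relaxation time is $n^{1+\Theta(\eta^2)}$. The upper bound is a new local-to-global theorem that needs no assumption on degrees, marginals or alphabets. It also holds for down-up walks on two-sided local spectral expanders.

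Our lower bound shows that no constant amount of spectral independence implies optimal mixing. For every $\eta>0$ there is an explicit distribution on $\{0,1\}^n$, with nearly uniform conditional marginals and total influence at most $\eta$ under all pinnings and all external fields, whose relaxation time is $n^{1+\Omega(\eta^2)}$. More generally, suppose the bound for $m$ free coordinates is a small, slowly decreasing number $\eta_m$. We show that this guarantees relaxation time $O(n)$ if and only if $\sum_m \eta_m^2/m<\infty$. The previous sufficient condition was $\sum_m \eta_m/m<\infty$.
\end{abstract}
\thispagestyle{empty}
\end{titlepage}

{\hypersetup{linkcolor=black}\tableofcontents}
\newpage

\section{Introduction}

The idea that weak dependence between coordinates should make a distribution easy to sample goes back to the uniqueness condition of Dobrushin \cite{d70}. The simplest sampler is Glauber dynamics, which repeatedly picks a random coordinate and resamples it given all the others. For a product distribution on $n$ coordinates its relaxation time is $n$. Coupling arguments \cite{bd97,h06} show that it remains $O(n)$ under Dobrushin's condition, which bounds the total effect of the other coordinates on one coordinate when all of them are fixed in the worst possible way.

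Spectral independence, introduced by Anari, Liu and Oveis Gharan \cite{alo20}, is a much more permissive notion. One fixes the values of some coordinates, which is called a pinning, and forms the matrix of pairwise influences between the remaining coordinates in the conditional distribution. The distribution is $\eta$-spectrally independent if the eigenvalues of all these matrices are at most $\eta$. The notion has led to rapid mixing up to the uniqueness threshold for the hardcore model, and to many results on colorings and other spin systems. We refer to the monograph \cite{csv23} for an account.

The link from correlations to mixing is a local-to-global theorem. Suppose the eigenvalue bound is $\eta_m<m-1$ whenever $m$ coordinates are free. The theorem of Alev and Lau \cite{al20}, as applied in \cite{alo20}, gives
\begin{equation}\label{eq:al}
\trel \;\le\; n \prod_{m=2}^{n}\Big(1-\frac{\eta_m}{m-1}\Big)^{-1}.
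\end{equation}
For a constant $\eta_m=\eta<1$ this is $O(n^{1+\eta})$. The factor $n^{\eta}$ comes from a harmonic sum: each time the number of free coordinates is halved, the argument loses a factor of about $2^{\eta}$.

A large body of work is devoted to removing this factor, and it has succeeded for many models. In the other direction, Anari, Jain, Koehler, Pham and Vuong \cite{ajkpv24} proved that optimal relaxation time under all pinnings implies spectral independence. This raises a basic question.
\begin{quote}
\emph{Does a sufficiently small constant $\eta$ imply relaxation time $O(n)$? If not, is the exponent in \eqref{eq:al} the right one?}
\end{quote}
The question is about small $\eta$, because for $\eta\ge1$ the chain need not even be irreducible: take two coordinates that are always equal.

We show that the answer to the first part is no, even under a bound on the total influence. Under that bound, and more generally when the eigenvalues are at most $\eta$ in absolute value, the answer to the second part is also no. Some polynomial loss is unavoidable, but its exponent is of order $\eta^2$ rather than $\eta$. The terms of order $\eta$ in the harmonic sum cancel, and the terms of order $\eta^2$ do not.

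\subsection{Previous work}

\paragraph{Local-to-global theorems.}
Random walks on the faces of a simplicial complex were analyzed through the spectra of links by Kaufman and Mass \cite{km17}, Dinur and Kaufman \cite{dk17}, and Kaufman and Oppenheim \cite{ko20}. Alev and Lau \cite{al20} obtained the product formula \eqref{eq:al}, which needs only the largest eigenvalue of each link. Two-sided bounds on the links are the standard assumption in the Fourier analysis of complexes \cite{dk17,ddfh18}. As far as we know, they have not led to a better exponent than the one in \eqref{eq:al}. Chen and Eldan \cite{ce22} rederived \eqref{eq:al} by following the variance of a function while coordinates are revealed in random order.

\paragraph{Optimal mixing from spectral independence.}
Chen, Liu and Vigoda \cite{clv21} removed the factor $n^\eta$ for spin systems on graphs of bounded degree, using the fact that a small random set of vertices breaks into small components. Chen, Feng, Yin and Zhang \cite{cfyz21} replaced the degree bound by two other assumptions: spectral independence under external fields, and a spectral gap after a strong field is applied. Later degree-free results use entropic independence \cite{ajkpv22,ce22}, coupling independence \cite{cf25}, or restrictions on the pairwise interactions \cite{df26}. Each of these arguments uses something beyond spectral independence to handle the regime where few coordinates remain free. Our lower bound shows that something of this kind is needed.

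\paragraph{Trickle-down and Bochner arguments.}
Oppenheim's trickle-down theorem \cite{o18} bounds the correlations in a distribution by those in its conditional distributions. Anari, Koehler and Vuong \cite{akv24} interpret it as an evolution equation for covariance matrices. Recent papers of Chen and Liu \cite{cl26} and Leake and Li \cite{ll26} use Bochner-type inequalities to obtain optimal spectral gaps from the interaction of two coordinates given all the others. Those hypotheses control an aggregate over all pairs and are of Dobrushin type. They do not follow from spectral independence. Our proof combines a Bochner-type identity with the averaging principle behind trickle-down, applied at every scale.

\paragraph{Martingales from a random order.}
Pemantle and Peres \cite{pp14} proved concentration for negatively dependent variables by exposing the elements of a random set in a uniformly random order. Kyng and Song \cite{ks18} bounded the quadratic variation of the resulting Doob martingale one step at a time, and their bounds also add up to a harmonic sum. We use the same kind of martingale and study its mean square increments. What is new here is a comparison between increments at distant times.

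\subsection{Our results and techniques}

For a pinning $\tau$, let $A^\tau$ be the correlation operator of the conditional distribution (Definition~\ref{def:A}). For Boolean variables it is the influence matrix of \cite{alo20} with zero diagonal. We say that $\mu$ has \emph{two-sided profile} $(\eta_m)$ if $\norm{A^\tau}\le\eta_m$ for every pinning that leaves $m\ge2$ coordinates free. This follows from a bound on the total influence, and also from spectral independence as defined in \cite{fgyz21,cfyz21} (Fact~\ref{fac:influence}). Given a profile and an integer $2\le s\le\lceil\log_2 n\rceil$, put
\begin{equation}\label{eq:theta}
\theta_s=\max\{\eta_m : 2^{s-1}\le m\le \min(2^s,n)\}.
\end{equation}

\begin{theorem}[First main result, a quadratic local-to-global theorem]\label{thm:upper}
Let $\mu$ be a distribution on a product of $n\ge2$ finite sets, with a two-sided profile satisfying $\eta_m\le 1/20$ for all $m$. Then its Glauber dynamics satisfies
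\[
\trel\;\le\; 2n\cdot 2^{\,500\sum_s\theta_s^2}.
\]
In particular, if $\eta_m\le\eta\le1/20$ for all $m$, then $\trel\le 2n^{1+500\eta^2}$.
\end{theorem}

We have not optimized the constants. As stated, the exponent improves on \eqref{eq:al} when $\eta<1/500$. Our next theorem shows that its order cannot be improved, even under much stronger hypotheses. Here $\Psi(i,j)$ is the influence of coordinate $i$ on coordinate $j$.

\begin{theorem}[Second main result, spectral independence does not imply optimal mixing]\label{thm:lower}
There is a constant $c>0$ such that for every $\eta\in(0,1/20]$ and $n\ge2$ there is a permutation invariant distribution $\mu$ on $\{0,1\}^n$, with full support, that has the following properties.
\begin{itemize}
\item[(I)] Under every pinning, every free coordinate has its marginal in $[\frac12-\eta,\frac12+\eta]$.
\item[(II)] Under every external field and every pinning, $\sum_{j\ne i}|\Psi(i,j)|\le\eta$ for every free $i$.
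\item[(III)] The Glauber dynamics has $\trel\ge c\,n^{1+c\eta^2}$.
\end{itemize}
\end{theorem}

The mixing time is at least $(\trel-1)\ln2$ \cite[Theorem 12.5]{lp17}, so it is not $O(n\log n)$ for this distribution.

\begin{remark}
By (II), the example is completely $\eta$-spectrally independent in the sense of \cite{cfyz21}. So the assumption in that paper of a spectral gap under a strong field cannot be dropped, even when the marginals are nearly uniform. The example is not given by pairwise interactions, and it does not conflict with results that assume them.
\end{remark}

The two bounds match for every slowly decreasing profile. Call a sequence $(\eta_m)_{m\ge2}$ in $(0,1/20]$ \emph{regular} if it is nonincreasing and $\eta_m\le2\eta_{16m}$ for all $m$.

\begin{theorem}[Third main result, the condition for optimal relaxation time]\label{thm:profile}
Let $(\eta_m)$ be regular and let $S_n=\sum_{m=2}^n\eta_m^2/m$. Let $T(n)$ be the supremum of $\trel$ over all distributions on $n\ge 2$ coordinates with this two-sided profile. Then, for an absolute constant $c>0$,
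\[
c\,n\,e^{cS_n}\;\le\; T(n)\;\le\; 2n\,e^{700S_n}.
\]
Hence $T(n)=O(n)$ if and only if $\sum_m\eta_m^2/m<\infty$.
\end{theorem}

For instance, take $\eta_m$ to be a small multiple of $(\log m)^{-2/3}$. Then $T(n)=O(n)$, while \eqref{eq:al} only gives $n\exp(O(\log^{1/3}n))$. The same results hold for complexes that are not partite.

\begin{theorem}[Two-sided local spectral expanders]\label{thm:complex}
Consider a weighted pure complex whose facets have $n\ge2$ elements. Suppose that for $2\le m\le n$, in every link whose facets have $m$ elements, all nontrivial eigenvalues of the local walk are at most $\eta_m/(m-1)$ in absolute value. If $\eta_m\le1/20$ for all $m$, then the down-up walk satisfies the bound of Theorem~\ref{thm:upper}. For regular $(\eta_m)$, both bounds of Theorem~\ref{thm:profile} hold for this class of complexes.
\end{theorem}

To prove Theorem~\ref{thm:upper}, we reveal the coordinates in random order and let $a_k$ be the mean square of the $(k+1)$st increment of the Doob martingale of a function $g$. The variance of $g$ is $\sum_k a_k$, and its Dirichlet form is the last term $a_{n-1}$. So it is enough to show that the sequence cannot decrease much. It obeys an exact recursion
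\[
a_{k+1}=a_k-2b_k+\norm{r_k}^2 .
\]
Here $b_k$ is the correlation between two possible next increments, and $r_k$ is the change in the next increment caused by revealing one more coordinate. Spectral independence gives $|b_k|\le\eta a_k/(n-k-1)$, and summing this bound produces a loss that is linear in $\eta$.

This bound cannot be attained for long at no cost. The correlation of a \emph{fixed} pair of functions does not grow on average as coordinates are revealed, while the bound on $b_k$ doubles each time $n-k$ is halved. To keep up, the increment has to move. If it moves by a relative amount $\rho$ during one halving, the extra loss through the $b_k$ is $O(\eta\rho+\eta^2)$, and the terms $\norm{r_k}^2$ pay back about $\rho^2$. The net loss per halving is therefore $O(\eta^2)$.

\begin{remark}
The step where the increment moves is the only place where we need more than an upper bound on the quadratic form of $A^\tau$ in an essential way. We do not know whether the exponent is $O(\eta^2)$ when only the largest eigenvalue is bounded. Theorem~\ref{thm:lower} and \eqref{eq:al} place it between $c\eta^2$ and $\eta$. We also leave open whether an analogue of Theorem~\ref{thm:upper} holds for entropy.
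\end{remark}

\paragraph{Connection to doubling measures.}
Our lower bound reweights the uniform distribution by a function of the number of ones. That function is the base $4$ product that Kahane \cite{k69} used to construct singular doubling measures on the line. The square-summability condition in Theorem~\ref{thm:profile} parallels Carleson's condition for a quasisymmetric map to be absolutely continuous \cite{c67}; see also \cite{fkp91}.

Fix $n$ and a sequence of nonnegative numbers with
\begin{equation}\label{eq:eps}
\eps_{r+1}\le\eps_r\le2\eps_{r+1}\quad\text{for all } r\ge0,\qquad \eps_0\le 1/24 .
\end{equation}
For $\ell\in\Z$ let $\dig_j(\ell)=\lfloor\ell/4^j\rfloor\bmod4$. Let $\chi(0)=\chi(3)=1$ and $\chi(1)=\chi(2)=-1$. For $0\le r\le n$ define
\begin{equation}\label{eq:w}
w_r(\ell)=\prod_{j=r}^{n-1}\big(1+\eps_j\,\chi(\dig_j(\ell))\big),\qquad w=w_0 .
\end{equation}
The weight $w$ varies by large factors, and this slows down the dynamics. The next lemma says that it nevertheless looks almost constant to any smooth test function, at any scale. This is what keeps the influences small.

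\begin{lemma}[Flat Averages]\label{lem:flat}
Let $1\le\sigma\le4^n$, $y\in\R$, $r=\lfloor\log_4\sigma\rfloor$ and $W=w_r(\lfloor y\rfloor)$. Suppose $\varphi:\Z\to\R$ satisfies
\[
|\varphi(\ell)|+\sigma\,|\varphi(\ell+1)-\varphi(\ell)|\le\frac{\beta}{\sigma}\,e^{-|\ell-y|/\sigma}\qquad\text{for all }\ell\in\Z .
\]
Then, for an absolute constant $C$,
\[
\Big|\sum_\ell\varphi(\ell)w(\ell)-W\sum_\ell\varphi(\ell)\Big|\le C\beta\,\eps_rW .
\]
\end{lemma}
The proof is in Section~\ref{sec:flat}.

\section{Notation}

We write $[n]=\{1,\dots,n\}$. The letters $c$ and $C$ stand for positive absolute constants that may change from line to line. For a real random variable $Y$ we write $\norm{Y}=(\E Y^2)^{1/2}$. For $x\in\{0,1\}^n$, $|x|$ is the number of ones. For a function $P$ on $\Z$, we put $\nabla P(\ell)=P(\ell)-P(\ell-1)$.

\paragraph{Pinnings and fields.}
Let $\mu$ be a distribution on $\Omega_1\times\dots\times\Omega_n$, where each $\Omega_i$ is finite. We call the elements of $[n]$ sites. A pinning $\tau$ is an assignment of positive probability to a subset of the sites, and the other sites are free. We write $\mu^\tau$ for the conditional distribution and $\mu^\tau_i$ for its marginal at $i$. On $\{0,1\}^n$, applying an external field $\lambda\in(0,\infty)^n$ means passing to the distribution proportional to $\mu(x)\prod_i\lambda_i^{x_i}$.

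\section{Preliminaries}

\subsection{Useful facts and tools}

We need a standard local estimate for sums of independent bits. A proof is included in Appendix~\ref{sec:omitted}.

\begin{fact}\label{fac:bernoulli}
Let $N$ be a sum of finitely many independent $\{0,1\}$ variables. Let $P(\ell)=\Pr[N=\ell]$ and $\sigma^2=1+\Var N$. Then for $a\in\{0,1,2,3\}$ and all $\ell\in\Z$,
\[
|\nabla^aP(\ell)|\le C\sigma^{-1-a}e^{-|\ell-\E N|/\sigma}.
\]
\end{fact}

\subsection{Spectral independence}

\begin{definition}[Correlation operator]\label{def:A}
Let $\tau$ be a pinning with free set $F$. Let $H^\tau$ be the space of tuples $f=(f_i)_{i\in F}$, where $f_i\in L^2(\mu_i^\tau)$ has mean zero, with norm $\norm f^2=\sum_{i}\E_{\mu^\tau}f_i(x_i)^2$. The operator $A^\tau$ on $H^\tau$ is
\[
(A^\tau f)_i(x_i)=\sum_{j\in F\setminus\{i\}}\E_{\mu^\tau}[f_j(x_j)\mid x_i].
\]
\end{definition}

This operator is self-adjoint, since $\langle f,A^\tau h\rangle=\sum_{i\ne j}\E_{\mu^\tau}f_i(x_i)h_j(x_j)$. For Boolean variables, the influence of a free site $i$ that can take both values on another free site $j$ is
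\[
\Psi(i,j)=\Pr\nolimits_{\mu^\tau}[x_j=1\mid x_i=1]-\Pr\nolimits_{\mu^\tau}[x_j=1\mid x_i=0].
\]
For general alphabets and $i\neq j$, let $R(i,j)$ be the largest total variation distance between the laws of $x_j$ under $\mu^\tau$ given two feasible values of $x_i$, and let $R(i,i)=0$. In the Boolean case $R(i,j)=|\Psi(i,j)|$. The next fact is also proved in Appendix~\ref{sec:omitted}.

\begin{fact}\label{fac:influence}
The norm $\norm{A^\tau}$ is at most the spectral radius of $R$. In particular, $\norm{A^\tau}\le\max_i\sum_jR(i,j)$.
\end{fact}

\subsection{Glauber dynamics and down-up walks}

One step of Glauber dynamics picks a uniformly random site and resamples it given all the other sites. The chain is reversible and positive semidefinite. Its Dirichlet form and relaxation time are
\[
\cE(g)=\frac1n\sum_{i=1}^n\E_\mu\Var_\mu(g\mid x_{[n]\setminus\{i\}}),\qquad \trel=\sup_{g}\frac{\Var_\mu g}{\cE(g)},
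\]
where the supremum is over functions with positive variance. (If $\mu$ is a point mass, we put $\trel=1$.)

A weighted pure complex is a distribution on the $n$-element subsets of a finite set, which are called facets. The down-up walk deletes a uniformly random element of the current facet and resamples the facet given the remaining elements. The link of a set $\tau$ is the law of $S\setminus\tau$ for a random facet $S$ conditioned to contain $\tau$. Its local walk is the reversible chain whose stationary step is a uniformly random ordered pair of distinct elements of $S\setminus\tau$. The nontrivial eigenvalues of this chain are its eigenvalues on functions of mean zero.

\section{A Quadratic Local-to-Global Theorem}\label{sec:upper}

Throughout this section, $\mu$ has two-sided profile $(\eta_m)$ and $g$ is a real function of $x\sim\mu$. Let $(I_1,\dots,I_n)$ be a uniformly random ordering of the sites, independent of $x$. Put
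\[
Z_k=(I_k,x_{I_k}),\qquad \F_k=\sigma(Z_1,\dots,Z_k),\qquad m_k=n-k .
\]
The sequence $(Z_1,\dots,Z_n)$ is exchangeable, and $g$ is a symmetric function of it. Given $\F_k$, the configuration $x$ has law $\mu^\tau$ for the pinning $\tau$ revealed so far, and the $m_k$ free sites come in an independent uniform order. For $k\le n-2$ we write
\[
\gamma_k=\frac{\eta_{m_k}}{m_k-1}.
\]

\begin{definition}[$k$-functions]
For $0\le k\le n-1$, a $k$-function $\phi(z)$ is a real function of $Z_1,\dots,Z_k$ and of one more site-value pair $z$. Its norm is $\norm\phi=\norm{\phi(Z_n)}$. It is \emph{centered} if $\E[\phi(Z_n)\mid\F_k,I_n]=0$, and \emph{flat} if it depends on $z$ only through the site. For $k\le n-2$ and $k$-functions $\phi,\psi$, put
\[
B(\phi,\psi)=\E\,\phi(Z_n)\psi(Z_{n-1}).
\]
\end{definition}

Every $k$-function is the orthogonal sum of a centered one and a flat one. By exchangeability the form $B$ is symmetric, and $Z_n,Z_{n-1}$ may be replaced in it by any two distinct entries after time $k$. If $p\le k$, a $p$-function is also a $k$-function, with the same norm and the same values of $B$. It need not remain centered.

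The next fact collects everything that we use about $\mu$.

\begin{fact}\label{fac:three}
Let $k\le n-2$. Let $\phi,\psi$ be centered $k$-functions and let $\zeta$ be a flat $k$-function. Then
\begin{itemize}
\item[(I)] $\norm{\E[\phi(Z_{k+1})\mid\F_k,Z_n]}\le\gamma_k\norm\phi$ and $|B(\phi,\psi)|\le\gamma_k\norm\phi\norm\psi$;
\item[(II)] $\norm{\E[\phi(Z_n)\mid\F_{k+1},I_n]}^2\le\dfrac{\eta_{m_k}^2}{m_k-1}\norm\phi^2$;
\item[(III)] $B(\phi,\zeta)=0$ and $B(\zeta,\zeta)\ge-\dfrac{\norm\zeta^2}{m_k-1}$.
\end{itemize}
\end{fact}

\begin{proof}
We prove each statement conditionally on $\F_k$, and then average. Let $\tau$ be the revealed pinning and $m=m_k$. The function $\phi$ defines $f\in H^\tau$ by $f_i(x_i)=\phi(i,x_i)$, and the conditional mean of $\phi(Z_n)^2$ is $\norm f^2/m$.

Proof of (I). Given $Z_n=(i,x_i)$, the conditional mean of $\phi(Z_{k+1})$ is $(A^\tau f)_i(x_i)/(m-1)$. This gives the first bound. The second follows by Cauchy--Schwarz.

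Proof of (II). Apply $A^\tau$ to the tuple whose only nonzero entry is $f_i$. This gives
\[
\sum_{j\ne i}\E_{\mu^\tau}\big(\E_{\mu^\tau}[f_i\mid x_j]\big)^2\le\eta_m^2\,\E_{\mu^\tau}f_i^2 .
\]
Now sum over $i$ and divide by $m(m-1)$, the number of choices for $(I_n,I_{k+1})$.

Proof of (III). Given the two sites $I_n$ and $I_{n-1}$, the value $\zeta(Z_{n-1})$ is fixed and $\phi(Z_n)$ has mean zero. So $B(\phi,\zeta)=0$. Finally, the conditional mean of $\zeta(Z_n)\zeta(Z_{n-1})$ is
\[
\frac{\big(\sum_i\zeta(i)\big)^2-\sum_i\zeta(i)^2}{m(m-1)}\ge-\frac1{m-1}\cdot\frac1m\sum_i\zeta(i)^2 .\qedhere
\]
\end{proof}

\begin{definition}[The martingale and its increments]
Let $M_k=\E[g\mid\F_k]$. For $k\le n-1$ define
\[
u_k(z)=\E[g\mid\F_k,Z_n=z]-M_k,\qquad a_k=\norm{u_k}^2 .
\]
For $k\le n-2$ define
\[
b_k=B(u_k,u_k),\qquad r_k=u_{k+1}(Z_n)-u_k(Z_n),\qquad D_k=\E[u_k(Z_{k+1})\mid\F_k,Z_n].
\]
\end{definition}

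The $k$-function $u_k$ is centered, because the ordering is independent of $x$. By exchangeability, $M_{k+1}-M_k=u_k(Z_{k+1})$. Martingale increments are orthogonal, so
\begin{equation}\label{eq:var}
\Var_\mu g=\sum_{k=0}^{n-1}a_k,\qquad \cE(g)=\E(g-M_{n-1})^2=a_{n-1}.
\end{equation}
By Fact~\ref{fac:three}(I),
\begin{equation}\label{eq:trivial}
|b_k|\le\gamma_ka_k,\qquad \norm{D_k}\le\gamma_k\sqrt{a_k}.
\end{equation}

\begin{claim}\label{cla:recursion}
For $k\le n-2$ we have $\E[r_k\mid\F_k,Z_n]=-D_k$ and
\[
a_{k+1}=a_k-2b_k+\norm{r_k}^2 .
\]
\end{claim}

\begin{proof}
By definition,
\[
r_k=\big(\E[g\mid\F_{k+1},Z_n]-\E[g\mid\F_k,Z_n]\big)-u_k(Z_{k+1}).
\]
The term in parentheses has mean zero given $(\F_k,Z_n)$, which proves the first statement. Hence $\E[u_k(Z_n)r_k]=-\E[u_k(Z_n)u_k(Z_{k+1})]=-b_k$. The second statement follows by squaring $u_{k+1}(Z_n)=u_k(Z_n)+r_k$.
\end{proof}

The terms $\norm{r_k}^2$ also control how far the increment can move.

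\begin{claim}\label{cla:move}
For $p\le k\le n-1$,
\[
\norm{u_k-u_p}\le\Big(\sum_{j=p}^{k-1}\norm{r_j}^2\Big)^{1/2}+\sum_{j=p}^{k-1}\gamma_j\sqrt{a_j}.
\]
\end{claim}

\begin{proof}
Write $u_k(Z_n)-u_p(Z_n)=\sum_j(r_j+D_j)-\sum_jD_j$. By Claim~\ref{cla:recursion}, the variables $r_j+D_j$ are martingale differences for the filtration $\sigma(\F_j,Z_n)$, and $\norm{r_j+D_j}\le\norm{r_j}$. This bounds the first sum. For the second sum use the triangle inequality and \eqref{eq:trivial}.
\end{proof}

Next we show that an old increment stays nearly centered.

\begin{claim}\label{cla:centered}
Let $p\le k\le n-2$, and let $\bar u$ be the flat part of $u_p$ as a $k$-function. Then
\[
\norm{\bar u}^2\le a_p\sum_{j=p}^{k-1}\frac{\eta_{m_j}^2}{m_j-1}.
\]
\end{claim}

\begin{proof}
The variables $T_j=\E[u_p(Z_n)\mid\F_j,I_n]$ form a martingale with $T_p=0$ and $T_k=\bar u(Z_n)$. Let $\phi_j$ be the centered part of $u_p$ as a $j$-function, so that $\phi_j(Z_n)=u_p(Z_n)-T_j$ and $\norm{\phi_j}^2\le a_p$. Then
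\[
T_{j+1}-T_j=\E[\phi_j(Z_n)\mid\F_{j+1},I_n].
\]
Apply Fact~\ref{fac:three}(II) to each difference and sum over $j$.
\end{proof}

We can now compare the correlations $b_k$ at two different times.

\begin{lemma}\label{lem:compare}
For $p\le k\le n-2$, with $\bar u$ as in Claim~\ref{cla:centered},
\[
b_k\le b_p+\frac{\norm{\bar u}^2+\eta_{m_k}\norm{u_k-u_p}\big(\sqrt{a_k}+\sqrt{a_p}\big)}{m_k-1}.
\]
\end{lemma}

\begin{proof}
Let $\tilde u=u_p-\bar u$, which is a centered $k$-function. By Fact~\ref{fac:three}(III),
\[
b_p=B(\tilde u,\tilde u)+B(\bar u,\bar u)\ge B(\tilde u,\tilde u)-\frac{\norm{\bar u}^2}{m_k-1}.
\]
By the symmetry of $B$ and Fact~\ref{fac:three}(I),
\[
b_k-B(\tilde u,\tilde u)=B(u_k-\tilde u,\,u_k+\tilde u)\le\gamma_k\norm{u_k-\tilde u}\norm{u_k+\tilde u}.
\]
The function $u_k-\tilde u$ is the centered part of $u_k-u_p$, so its norm is at most $\norm{u_k-u_p}$. Also $\norm{\tilde u}\le\sqrt{a_p}$. Combining these bounds gives the lemma.
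\end{proof}

\subsection{Main result}

We call the passage from time $j$ to time $j+1$ \emph{step} $j$. For $j\le n-2$, we say that step $j$ has \emph{scale} $s$ if $2^{s-1}<m_j\le2^s$. Only step $n-2$ has scale $1$. Recall $\theta_s$ from \eqref{eq:theta}.

\begin{lemma}\label{lem:interval}
Let $0\le p<K\le n-1$, and suppose that $a_j\le a_p$ for all $p\le j\le K$. Let $\mathcal S$ be the set of scales $s\ge2$ of the steps $p,\dots,K-1$. Then
\[
a_K\ge\Big(1-2\eta_{m_p}-88\sum_{s\in\mathcal S}\theta_s^2\Big)a_p .
\]
\end{lemma}

\begin{proof}
Write $a=a_p$. For $s\in\mathcal S$, let $p_s$ be the first of the steps $p,\dots,K-1$ that has scale $s$, and let $R_s$ be the sum of $\norm{r_j}^2$ over those that have scale $s$. There are at most $2^{s-1}$ steps of scale $s$, and each has $m_j-1\ge2^{s-1}$. So
\begin{equation}\label{eq:harmonic}
\sum_{j\text{ of scale }s}\frac1{m_j-1}\le1 .
\end{equation}

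Suppose $p_s<k\le K-1$ and $m_k\ge2^{s-1}$. Then the steps $p_s,\dots,k-1$ all have scale $s$. By \eqref{eq:harmonic} and Claims~\ref{cla:move} and~\ref{cla:centered}, applied to the pair $(p_s,k)$,
\[
\norm{u_k-u_{p_s}}\le\sqrt{R_s}+\theta_s\sqrt a,\qquad \norm{\bar u}^2\le\theta_s^2a .
\]
Moreover $\eta_{m_k}\le\theta_s$ and $m_k-1\ge2^{s-2}$. So Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:block}
b_k\le b_{p_s}+2^{2-s}E_s,\qquad\text{where } E_s=3\theta_s^2a+2\theta_s\sqrt{aR_s}.
\end{equation}

Now take any $k$ with $p\le k\le K-1$, and split the steps $p,\dots,k-1$ according to scale. Each of them has $m_j>m_k\ge2$, so its scale $s$ lies in $\mathcal S$ and satisfies $2^s>m_k$. Applying \eqref{eq:block} once for each scale, we get
\[
b_k\le b_p+\sum_{s\in\mathcal S:\ 2^s>m_k}2^{2-s}E_s .
\]
We sum this over $k$. There are $K-p\le m_p-1$ values of $k$, and at most $2^s$ of them have $m_k<2^s$. Together with \eqref{eq:trivial}, this gives
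\[
\sum_{k=p}^{K-1}b_k\le\eta_{m_p}a+4\sum_{s\in\mathcal S}E_s .
\]
Therefore
\begin{align*}
a_K&=a-2\sum_{k=p}^{K-1}b_k+\sum_{k=p}^{K-1}\norm{r_k}^2\\
&\ge a-2\eta_{m_p}a+\sum_{s\in\mathcal S}\Big(R_s-16\theta_s\sqrt{aR_s}-24\theta_s^2a\Big)\\
&\ge a-2\eta_{m_p}a-88a\sum_{s\in\mathcal S}\theta_s^2 .
\end{align*}
The first line is Claim~\ref{cla:recursion}, and the last uses $16\theta_s\sqrt{aR_s}\le R_s+64\theta_s^2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Go through the scales $s\ge2$ in decreasing order, and divide them greedily into consecutive groups with $\sum\theta_s^2\le1/220$ in each group. Since $\theta_s^2\le1/400$, every group except the last has $\sum\theta_s^2>1/220-1/400>1/500$. Add scale $1$ to the last group. (If $n=2$, it forms the only group.) The number of groups is at most $1+500\sum_s\theta_s^2$.

The steps in one group form an interval $P,\dots,K-1$. Choose $p\in[P,K]$ to maximize $a_p$. Either $p=K$, or Lemma~\ref{lem:interval} applies and gives
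\[
a_K\ge\Big(1-\frac2{20}-\frac{88}{220}\Big)a_p=\frac{a_p}2 .
\]
In both cases $a_k\le2a_K$ for every $k\in[P,K]$. Chaining these inequalities over the groups,
\[
a_k\le2^{1+500\sum_s\theta_s^2}\,a_{n-1}\qquad\text{for all }k .
\]
By \eqref{eq:var}, this proves the first statement. The second follows because there are at most $\log_2n$ scales $s\ge2$.
\end{proof}

\section{Applications to Decreasing Profiles and High-Dimensional Expanders}

This section proves the upper bounds in Theorems~\ref{thm:profile} and~\ref{thm:complex}. The lower bounds are proved in Section~\ref{sec:lower}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:profile}]
The profile is nonincreasing, so $\theta_s=\eta_{2^{s-1}}$. The sum of $1/m$ over $2^{s-2}<m\le2^{s-1}$ is at least $1/2$, and $\eta_m\ge\theta_s$ in this range. Hence $\sum_s\theta_s^2\le2S_n$. Theorem~\ref{thm:upper} now gives $\trel\le2n\cdot2^{1000S_n}\le2ne^{700S_n}$.
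\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:complex}]
Let $(Z_1,\dots,Z_n)$ be a random facet listed in uniformly random order, and let $g$ be a function on facets. We repeat Section~\ref{sec:upper} with two changes in the definitions. A $k$-function is now centered if $\E[\phi(Z_n)\mid\F_k]=0$, and flat if it does not depend on $z$.

Given $\F_k$, any two later entries form a stationary step of the local walk in the link of $\{Z_1,\dots,Z_k\}$. So Fact~\ref{fac:three}(I) is the hypothesis of the theorem. The identities \eqref{eq:var} hold with $\cE$ the Dirichlet form of the down-up walk. The bounds \eqref{eq:trivial} and Claims~\ref{cla:recursion} and~\ref{cla:move} use only exchangeability and Fact~\ref{fac:three}(I), so they still hold.

For $\phi$ centered and $\zeta$ flat, we now have $B(\phi,\zeta)=0$ and $B(\zeta,\zeta)=\norm\zeta^2\ge0$. So Lemma~\ref{lem:compare} holds with the term $\norm{\bar u}^2$ deleted, and Claim~\ref{cla:centered} is not needed. Lemma~\ref{lem:interval}, the proof of Theorem~\ref{thm:upper} and the previous proof then apply without change.
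\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $w$ be the weight in \eqref{eq:w}. The distribution that we study is
\begin{equation}\label{eq:mu}
\mu(x)\propto w(|x|),\qquad x\in\{0,1\}^n .
\end{equation}
Besides \eqref{eq:eps}, we assume throughout this section that $\eps_0\le\eps_*$, where $\eps_*$ is a small absolute constant fixed in Corollary~\ref{cor:moments}.

A \emph{level $r$ interval} is a set of the form $\{a4^r,\dots,(a+1)4^r-1\}$ with $a\in\Z$. The next claim does not use the assumption $\eps_0\le\eps_*$.

\begin{claim}\label{cla:w}
Let $0\le r\le n$.
\begin{itemize}
\item[(I)] The function $w_r$ is constant on each level $r$ interval. For every $j\le r$, this constant is the average of $w_j$ over the interval.
\item[(II)] The values of $w_r$ on two adjacent level $r$ intervals differ by a factor of at most $\frac{1+\eps_r}{1-\eps_r}\le e^{3\eps_r}$.
\end{itemize}
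\end{claim}

\begin{proof}
For a uniformly random point of a level $r$ interval, the digits $\dig_0,\dots,\dig_{r-1}$ are independent and uniform, and the higher digits are fixed. Since $\chi$ has mean zero, (I) follows. When we pass to the next interval, some digits in positions $r$ and above change from $3$ to $0$, and at most one other digit changes. Since $\chi(3)=\chi(0)$, at most one factor of $w_r$ changes. It has index $j\ge r$, and $\eps_j\le\eps_r$. This proves (II).
\end{proof}

\subsection{Small influences under all pinnings and fields}

\begin{corollary}\label{cor:moments}
Let $N$ be a sum of at most $n$ independent $\{0,1\}$ variables and let $h\in\Z$. Put
\[
\sigma^2=1+\Var N,\qquad r=\lfloor\log_4\sigma\rfloor,\qquad W=w_r(\lfloor h+\E N\rfloor),\qquad F_a=\E\,w(h+N+a).
\]
Then
\[
|F_0-W|\le C\eps_rW,\qquad|F_1-F_0|\le\frac{C\eps_rW}\sigma,\qquad|F_2-2F_1+F_0|\le\frac{C\eps_rW}{\sigma^2}.
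\]
We fix $\eps_*\le1/24$ small enough that these bounds imply $F_0,F_1,F_2\in[W/2,2W]$.
\end{corollary}

\begin{proof}
Let $P(\ell)=\Pr[N=\ell]$ and $\varphi_a(\ell)=\nabla^aP(\ell-h)$. For $a=0,1,2$, the sum $\sum_\ell\varphi_a(\ell)w(\ell)$ equals $F_0$, $F_0-F_1$ and $F_0-2F_1+F_2$ respectively. Also $\sum\varphi_0=1$ and $\sum\varphi_1=\sum\varphi_2=0$. By Fact~\ref{fac:bernoulli}, the function $\varphi_a$ satisfies the hypothesis of Lemma~\ref{lem:flat} with $y=h+\E N$ and $\beta=C\sigma^{-a}$. The lemma gives the three bounds.
\end{proof}

\begin{lemma}\label{lem:influence}
There is an absolute constant $C_1$ such that, under every external field and every pinning of \eqref{eq:mu}, every free site $i$ satisfies
\[
\sum_{j\ne i}|\Psi(i,j)|\le C_1\eps_0 .
\]
If there is no field and $m\ge2$ sites are free, the bound holds with $\eps_{r(m)}$ in place of $\eps_0$, where $r(m)=\lfloor\log_{16}\frac{m+2}4\rfloor$.
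\end{lemma}

\begin{proof}
Let $F$ be the free set, and suppose that $h$ sites are pinned to $1$. Put $p_l=\lambda_l/(1+\lambda_l)$ and $q_l=1-p_l$. The conditional distribution is the product distribution on $\{0,1\}^F$ with means $p_l$, reweighted by $w(h+|x_F|)$.

Fix distinct $i,j\in F$. Let $N$ be a sum of independent bits with means $p_l$ for $l\in F\setminus\{i,j\}$, and use the notation of Corollary~\ref{cor:moments}. Then
\[
\Psi(i,j)=\frac{p_jF_2}{q_jF_1+p_jF_2}-\frac{p_jF_1}{q_jF_0+p_jF_1}
=\frac{p_jq_j\,(F_0F_2-F_1^2)}{(q_jF_1+p_jF_2)(q_jF_0+p_jF_1)} .
\]
The last denominator is at least $W^2/4$, and
\[
F_0F_2-F_1^2=F_0(F_2-2F_1+F_0)-(F_1-F_0)^2 .
\]
So Corollary~\ref{cor:moments} gives $|\Psi(i,j)|\le C\eps_r\,p_jq_j/\sigma^2$.

Let $V=\sum_{l\in F}p_lq_l$. Then $\sigma^2=1+V-p_iq_i-p_jq_j>V$ for every pair $i,j$. Using $\eps_r\le\eps_0$ and summing over $j$ proves the first statement. With no field, $\sigma^2=(m+2)/4$ for every pair, so $r=r(m)$. This proves the second statement.
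\end{proof}

\subsection{Slow relaxation}

\begin{lemma}\label{lem:slow}
Let $r=\lfloor\log_{16}(1+n/4)\rfloor$. There is a function $g$ of $|x|$ with positive variance such that
\[
\frac{\Var_\mu g}{\cE(g)}\ge c\,n\exp\Big(\sum_{j<r}\eps_j^2\Big).
\]
\end{lemma}

\begin{proof}
If $n<16$ then $r=0$, and any nonconstant $g$ will do because $\cE(g)\le\Var_\mu g$. So assume $n\ge16$. Put $\sigma^2=1+n/4$ and $L=4^r$, so that $\sigma/4<L\le\sigma$. Let $J_0$ be the level $r$ interval containing $\lfloor n/2\rfloor$, and let $J_{-1}$ and $J_1$ be its left and right neighbors. Let $W$ be the value of $w_r$ on $J_0$.

Let $P$ be the $\mathrm{Binomial}(n,1/2)$ distribution. Under $\mu$, the law of $|x|$ is $\pi(\ell)=P(\ell)w(\ell)/F_0$, where $F_0=\sum_\ell P(\ell)w(\ell)$. By Corollary~\ref{cor:moments}, $F_0\in[W/2,2W]$. The three intervals lie within distance $2\sigma$ of $n/2$, and hence inside $\{0,\dots,n\}$. On them, Stirling's formula gives $c/\sigma\le P(\ell)\le C/\sigma$. Therefore
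\begin{equation}\label{eq:pi}
\frac{c\,w(\ell)}{\sigma W}\le\pi(\ell)\le\frac{C\,w(\ell)}{\sigma W}\qquad\text{for }\ell\in J_{-1}\cup J_0\cup J_1 .
\end{equation}
By Claim~\ref{cla:w}, it follows that $\pi(J_{-1})\ge c$ and $\pi(J_1)\ge c$.

Take $g(x)=G(|x|)$, where
\[
G(\ell)=\sum_{j\in J_0,\ j<\ell}\frac W{w(j)} .
\]
Then $G=0$ on $J_{-1}$ and $G=H$ on $J_1$, where $H=\sum_{j\in J_0}W/w(j)$. The lowest $r$ digits are independent and uniform on $J_0$, so
\[
H=L\prod_{j<r}\frac12\Big(\frac1{1+\eps_j}+\frac1{1-\eps_j}\Big)=L\prod_{j<r}\frac1{1-\eps_j^2}\ge\frac\sigma4\exp\Big(\sum_{j<r}\eps_j^2\Big).
\]
We have $\Var_\mu g\ge\pi(J_{-1})\pi(J_1)H^2\ge cH^2$. One step of the dynamics changes $|x|$ by at most one, so reversibility and \eqref{eq:pi} give
\[
\cE(g)\le\sum_\ell\pi(\ell)\big(G(\ell+1)-G(\ell)\big)^2\le\sum_{\ell\in J_0}\frac{C\,w(\ell)}{\sigma W}\cdot\frac{W^2}{w(\ell)^2}=\frac{CH}\sigma .
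\]
The ratio is therefore at least $c\sigma H$. Since $\sigma^2\ge n/4$, the lemma follows.
\end{proof}

\subsection{Choosing the parameters}

We enlarge $C_1$ if necessary so that $C_1\ge1$ and $1/(20C_1)\le\eps_*$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\eps_j=\eta/C_1$ for all $j$. If the other sites contain $\ell$ ones, then a site equals $1$ with probability $w(\ell+1)/(w(\ell)+w(\ell+1))$. By Claim~\ref{cla:w}(II) with $r=0$, this lies in $[\frac{1-\eps_0}2,\frac{1+\eps_0}2]$. Marginals under other pinnings are averages of these, which proves (I). Property (II) is Lemma~\ref{lem:influence}. Property (III) follows from Lemma~\ref{lem:slow}, in which $r\ge\frac14\log_2n-\frac32$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:profile}]
Let $n_j=4\cdot16^{j+1}$ and $\eps_j=\eta_{n_j}/C_1$. The profile is regular, so \eqref{eq:eps} holds. For every $m\ge2$ we have $m<n_{r(m)}$. So by Lemma~\ref{lem:influence}, with $m$ free sites the total influence is at most $\eta_{n_{r(m)}}\le\eta_m$. By Fact~\ref{fac:influence}, $\mu$ has two-sided profile $(\eta_m)$.

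Let $r$ be as in Lemma~\ref{lem:slow}, so that $n<n_r$. The sum of $1/m$ over $n_j<m\le n_{j+1}$ is at most $\ln16<3$. Hence
\[
S_n\le\sum_{m=2}^{64}\frac{\eta_m^2}m+3\sum_{j<r}\eta_{n_j}^2\le1+3C_1^2\sum_{j<r}\eps_j^2 .
\]
Lemma~\ref{lem:slow} now gives $\trel\ge c\,n\,e^{cS_n}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:complex}]
Use the weight from the previous proof and an integer $N\ge n+n/\eta_n$. The vertices of the complex are pairs in $[N]\times\{0,1\}$, consisting of a label and a bit. The facets are the sets of $n$ vertices with distinct labels. A facet with $\ell$ bits equal to $1$ has weight $w(\ell)$.

Consider a link whose facets have $m$ elements. It has $N'=N-n+m$ unused labels. Its local walk is the tensor product of two chains. The label moves to a uniformly random other unused label, and the nontrivial eigenvalue of this chain is $-1/(N'-1)$. The bit moves according to the law of $x_j$ given $x_i$, under a pinning of \eqref{eq:mu} with $m$ free sites. The nontrivial eigenvalue of this two-state chain is $\Psi(i,j)$. By symmetry, all $m-1$ influences of $i$ are equal, so $|\Psi(i,j)|\le\eta_m/(m-1)$. Also $1/(N'-1)\le\eta_n/n\le\eta_m/(m-1)$. So the complex satisfies the hypothesis of the theorem.

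Under the down-up walk, the number of bits equal to $1$ evolves exactly as $|x|$ does under Glauber dynamics for \eqref{eq:mu}. The test function of Lemma~\ref{lem:slow} therefore gives the same lower bound.
\end{proof}

\section{Flat Averages Lemma}\label{sec:flat}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $L=4^r$, so that $\sigma/4<L\le\sigma$. List the level $r$ intervals in order as $J_a$ for $a\in\Z$, with $\lfloor y\rfloor\in J_0$. For $\ell\in J_a$ we have $|\ell-y|\ge(|a|-1)\sigma/4$. Hence
\begin{equation}\label{eq:phi}
|\varphi(\ell)|+\sigma|\varphi(\ell+1)-\varphi(\ell)|\le\frac{2\beta}\sigma e^{-|a|/4}\qquad\text{for }\ell\in J_a .
\end{equation}
Let $W_a$ be the value of $w_r$ on $J_a$, so that $W_0=W$. By Claim~\ref{cla:w}(II) and $3\eps_r\le1/8$,
\begin{equation}\label{eq:Wa}
W_a\le e^{|a|/8}W,\qquad|W_a-W|\le3\eps_r|a|\,e^{|a|/8}W .
\end{equation}
We write $w-W=(w_r-W)+\sum_{j<r}(w_j-w_{j+1})$ and treat the two parts separately.

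The first part varies slowly. By \eqref{eq:phi}, \eqref{eq:Wa} and $L\le\sigma$,
\[
\Big|\sum_\ell\varphi(\ell)\big(w_r(\ell)-W\big)\Big|\le6\beta\eps_rW\sum_{a\in\Z}|a|e^{-|a|/8}\le C\beta\eps_rW .
\]

The second part oscillates. Fix $j<r$. The function $w_j-w_{j+1}$ has absolute value $\eps_jw_{j+1}$, and it sums to zero over each level $j+1$ interval. On such an interval we may therefore subtract a constant from $\varphi$. If the interval lies in $J_a$, then by \eqref{eq:phi} any two values of $\varphi$ on it differ by at most $4^{j+1}\cdot2\beta\sigma^{-2}e^{-|a|/4}$. By Claim~\ref{cla:w}(I), the sum of $w_{j+1}$ over $J_a$ is $LW_a$. Thus
\begin{align*}
\Big|\sum_{\ell\in J_a}\varphi(\ell)\big(w_j(\ell)-w_{j+1}(\ell)\big)\Big|
&\le\eps_j\cdot\frac{2\beta\,4^{j+1}L}{\sigma^2}\cdot e^{-|a|/4}W_a\\
&\le8\beta\eps_r\,2^{j-r}e^{-|a|/8}W .
\end{align*}
The second line uses $\sigma\ge L=4^r$, the bound $\eps_j\le2^{r-j}\eps_r$ from \eqref{eq:eps}, and \eqref{eq:Wa}. Summing over $j<r$ and $a\in\Z$ gives at most $C\beta\eps_rW$. Adding the two parts completes the proof.
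\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{AJKPV24}

\bibitem[AJKPV22]{ajkpv22} N. Anari, V. Jain, F. Koehler, H. T. Pham, and T.-D. Vuong. Entropic independence: optimal mixing of down-up random walks. In \emph{STOC}, 2022.

\bibitem[AJKPV24]{ajkpv24} N. Anari, V. Jain, F. Koehler, H. T. Pham, and T.-D. Vuong. Universality of spectral independence with applications to fast mixing in spin glasses. In \emph{SODA}, 2024. arXiv:2307.10466.

\bibitem[AKV24]{akv24} N. Anari, F. Koehler, and T.-D. Vuong. Trickle-down in localization schemes and applications. In \emph{STOC}, 2024.

\bibitem[AL20]{al20} V. L. Alev and L. C. Lau. Improved analysis of higher order random walks and applications. In \emph{STOC}, 2020.

\bibitem[ALO20]{alo20} N. Anari, K. Liu, and S. Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. In \emph{FOCS}, 2020.

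\bibitem[BD97]{bd97} R. Bubley and M. Dyer. Path coupling: a technique for proving rapid mixing in Markov chains. In \emph{FOCS}, 1997.

\bibitem[Car67]{c67} L. Carleson. On mappings, conformal at the boundary. \emph{J. Analyse Math.}, 19:1--13, 1967.

\bibitem[CE22]{ce22} Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. In \emph{FOCS}, 2022. arXiv:2203.04163.

\bibitem[CF25]{cf25} X. Chen and W. Feng. Rapid mixing via coupling independence for spin systems with unbounded degree. In \emph{APPROX/RANDOM}, 2025.

\bibitem[CFYZ21]{cfyz21} X. Chen, W. Feng, Y. Yin, and X. Zhang. Rapid mixing of Glauber dynamics via spectral independence for all degrees. In \emph{FOCS}, 2021. arXiv:2105.15005.

\bibitem[CL26]{cl26} X. Chen and K. Liu. Spectral gap of down-up walks via trickle-down: a simplified and sharpened analysis. arXiv:2609.19514, 2026.

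\bibitem[CLV21]{clv21} Z. Chen, K. Liu, and E. Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. In \emph{STOC}, 2021. arXiv:2011.02075.

\bibitem[C\v{S}V23]{csv23} Z. Chen, D. \v{S}tefankovi\v{c}, and E. Vigoda. Spectral independence and local-to-global techniques for optimal mixing of Markov chains. arXiv:2307.13826.

\bibitem[DDFH18]{ddfh18} Y. Dikstein, I. Dinur, Y. Filmus, and P. Harsha. Boolean function analysis on high-dimensional expanders. In \emph{APPROX/RANDOM}, 2018.

\bibitem[Deg26]{df26} Degree-free block factorization of entropy from spectral independence. Preprint, arXiv:2612.46366.

\bibitem[DK17]{dk17} I. Dinur and T. Kaufman. High dimensional expanders imply agreement expanders. In \emph{FOCS}, 2017.

\bibitem[Dob70]{d70} R. L. Dobrushin. Prescribing a system of random variables by conditional distributions. \emph{Theory Probab. Appl.}, 15:458--486, 1970.

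\bibitem[FGYZ21]{fgyz21} W. Feng, H. Guo, Y. Yin, and C. Zhang. Rapid mixing from spectral independence beyond the Boolean domain. In \emph{SODA}, 2021. arXiv:2007.08091.

\bibitem[FKP91]{fkp91} R. Fefferman, C. Kenig, and J. Pipher. The theory of weights and the Dirichlet problem for elliptic equations. \emph{Ann. of Math.}, 134:65--124, 1991.

\bibitem[Hay06]{h06} T. P. Hayes. A simple condition implying rapid mixing of single-site dynamics on spin systems. In \emph{FOCS}, 2006.

\bibitem[Kah69]{k69} J.-P. Kahane. Trois notes sur les ensembles parfaits lin\'eaires. \emph{Enseign. Math.}, 15:185--192, 1969.

\bibitem[KM17]{km17} T. Kaufman and D. Mass. High dimensional random walks and colorful expansion. In \emph{ITCS}, 2017.

\bibitem[KO20]{ko20} T. Kaufman and I. Oppenheim. High order random walks: beyond spectral gap. \emph{Combinatorica}, 40:245--281, 2020.

\bibitem[KS18]{ks18} R. Kyng and Z. Song. A matrix Chernoff bound for strongly Rayleigh distributions and spectral sparsifiers from a few random spanning trees. In \emph{FOCS}, 2018.

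\bibitem[LL26]{ll26} J. Leake and A. Li. Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model. arXiv:2611.05228, 2026.

\bibitem[LP17]{lp17} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}. American Mathematical Society, second edition, 2017.

\bibitem[Opp18]{o18} I. Oppenheim. Local spectral expansion approach to high dimensional expanders, part I: descent of spectral gaps. \emph{Discrete Comput. Geom.}, 59:293--330, 2018.

\bibitem[PP14]{pp14} R. Pemantle and Y. Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.}, 23:140--160, 2014.

\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Fact~\ref{fac:influence}]
Let $A^\tau f=\lambda f$ with $f\ne0$. Let $\osc f_i$ be the difference between the largest and smallest values of $f_i$ on the support of $\mu_i^\tau$. Each $f_i$ has mean zero, so the vector $o=(\osc f_i)_i$ is nonnegative and nonzero. The function $\E_{\mu^\tau}[f_j\mid x_i]$ has oscillation at most $R(i,j)\osc f_j$. Hence $Ro\ge|\lambda|o$ entrywise. Since $R$ is nonnegative, $R^to\ge|\lambda|^to$ for all $t$, so the spectral radius of $R$ is at least $|\lambda|$. As $A^\tau$ is self-adjoint, this proves the first statement. The spectral radius of a nonnegative matrix is at most its largest row sum, which gives the second.
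\end{proof}

\begin{proof}[Proof of Fact~\ref{fac:bernoulli}]
Let $t=1/\sigma$ if $\ell\ge\E N$, and $t=-1/\sigma$ otherwise. Write $z=t+\mathrm i\vartheta$ for $\vartheta\in[-\pi,\pi]$. We have $\sum_k\nabla^aP(k)e^{zk}=(1-e^z)^a\,\E e^{zN}$, so Fourier inversion gives
\begin{equation}\label{eq:fourier}
\nabla^aP(\ell)=\frac1{2\pi}\int_{-\pi}^{\pi}(1-e^z)^a\,\E e^{z(N-\ell)}\,d\vartheta .
\end{equation}

Consider one bit with mean $p$. Put $q=1-p$, $p'=pe^t/(q+pe^t)$ and $q'=1-p'$. Since $|t|\le1$, we have $p'q'\ge pq/e$ and $q+pe^t\le\exp(pt+pqt^2)$. The second bound follows from $e^x\le1+x+x^2$ for $|x|\le1$. Therefore
\[
|q+pe^z|=(q+pe^t)\big(1-2p'q'(1-\cos\vartheta)\big)^{1/2}\le\exp\big(pt+pqt^2-c\,pq\,\vartheta^2\big).
\]
We multiply over the bits, using $t^2\Var N\le1$ and $\Var N=\sigma^2-1$. This gives
\[
\big|\E e^{z(N-\ell)}\big|\le C\,e^{-|\ell-\E N|/\sigma}\,e^{-c\sigma^2\vartheta^2}.
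\]
Finally, $|1-e^z|\le e|z|\le e(1/\sigma+|\vartheta|)$, and
\[
\int_\R(1/\sigma+|\vartheta|)^ae^{-c\sigma^2\vartheta^2}\,d\vartheta\le C\sigma^{-1-a}.
\]
Substituting these bounds into \eqref{eq:fourier} proves the fact.
\end{proof}

\end{document}
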